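\documentclass[11pt]{amsart}

\usepackage[height=190mm,width=140mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Rz}{\R(z)}
\newcommand{\Cz}{\C(z)}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\underline{\mathrm{Gal}}^\partial}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{Mat}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[An elementary solution of the real inverse problem]{An elementary solution of the inverse
problem of differential Galois theory over $\Rz$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dyckerhoff's theorem that all real linear algebraic groups are Galois groups
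of regular singular differential equations over $\Rz$. The singular points are placed in close pairs,
so that a real fundamental matrix can be obtained by summing a geometric series. Its Galois group is
then computed from the definition. The proof uses neither the Riemann-Hilbert correspondence, nor
Schlesinger's density theorem, nor Galois descent.
\end{abstract}

\maketitle

\section{Introduction}

Which linear algebraic groups over a field $K$ are Galois groups of linear differential equations
with coefficients in $K(z)$? For $K=\C$, this inverse problem was solved by means of the
Riemann-Hilbert correspondence:

\begin{theo}[C.~and M.~Tretkoff \cite{tretkoff}]
All linear algebraic groups over $\C$ are differential Galois groups over $\Cz$.
\end{theo}

Hartmann \cite{hartmann} extended this to algebraically closed fields of characteristic zero, and
Serafini and Wibmer \cite{sw} showed that regular singular equations suffice there. The case $K=\R$
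is due to Dyckerhoff \cite[Theorems 1.2 and 8.1]{dyc}. In this paper we give a simpler proof of his
theorem, in the following slightly more precise form.

\begin{theo}\label{main}
Let $G\subset\GL_n$ be a linear algebraic group over $\R$. Then $G$ is the differential Galois group
of a Picard-Vessiot extension of $\Rz$ for an equation $\partial(y)=Ay$ with $A\in\M_n(\Rz)$. The
equation can be chosen Fuchsian, and in particular regular singular.
\end{theo}

We know of two earlier proofs that $G$ occurs. Dyckerhoff uses the Riemann-Hilbert correspondence
twice, to find a complex equation and to show that it is equivalent to its conjugate. He computes its
group by Schlesinger's density theorem, descends the Picard-Vessiot extension to $\Rz$, and finally
identifies the resulting real form of the group. Bachmayr, Harbater, Hartmann and Pop \cite{bhhp}
treat all large fields of infinite transcendence degree over $\mathbb{Q}$, among them $\R$, without
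asserting regular singularity. They start from the solution over Laurent series fields in \cite{bhh},
which rests on patching over fields and on the Galois correspondence, then pass to a finitely
generated field of constants and embed it into the large field.

Our proof needs only elementary complex analysis and textbook facts on algebraic groups. These facts
are stated in Section \ref{basic}, together with the definitions.

The point is that the inverse problem does not prescribe the singular points. A given matrix
$\exp(2\pi iL)$ is the monodromy of
\[
\Phi(z)=\Bigl(1-\frac{\eps}{z-c}\Bigr)^{L}
\]
around $c+\eps$, and yet $\Phi$ is close to the identity away from the slit $[c,c+\eps]$ if $\eps$ is
small. In Section \ref{slits} we use this to glue finitely many such functions by a geometric series.
The result is a matrix $Y$, real on the real axis, which near each slit equals $\Phi$ up to an
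invertible holomorphic left factor (Proposition \ref{factor}). Section \ref{examples} gives two
examples, which are not needed for the proof. In Section \ref{final} we read off the Galois group of
$Y$ as a group scheme over $\R$. The price for the simplicity is that we use about twice as many
singular points as \cite{dyc} and cannot choose them freely. Neither their number nor their position
is part of the theorem.

The ingredients have a history. Realizing a finitely generated dense subgroup by monodromy is the idea
of \cite{tretkoff}, and attaching conjugate data to conjugate points is taken from \cite{dyc}.
Building differential equations by matrix factorization goes back to Birkhoff \cite{birkhoff}.
Proposition \ref{factor} is an easy case of Cartan's lemma \cite{cartan}, proved by the usual
small-norm argument. Close pairs of branch points are familiar from patching in finite Galois theory,
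see \cite{hv}. The nearest relatives of our construction are the patching of Galois-invariant
fundamental matrices over $k((t))$ in \cite{bhh}, and the elementary realization of finite groups over
$\Cz$ by Fehm, Haran and Paran \cite{fhp}. The computation in Section \ref{final} is a direct version
of the argument behind Schlesinger's theorem \cite[Theorem 5.8]{putsinger}. Our contribution is to
combine these ideas so that none of the general theories is required.

\section{Basic definitions and facts}\label{basic}

Let $F=\Rz$ with $\partial=d/dz$. Tensor products are taken over $\R$. The letter $B$ always denotes
a commutative $\R$-algebra with the zero derivation, and $I$ is the identity matrix.

Let $A\in\M_n(F)$. The equation $\partial(y)=Ay$ is {\bf Fuchsian} if $A\,dz$ has at most simple
poles on the Riemann sphere $\PP$. A {\bf Picard-Vessiot extension} for it is a differential field
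$E/F$ with field of constants $\R$ which is generated by the entries of a matrix $Y\in\GL_n(E)$ with
$\partial(Y)=AY$. Put $R=F[Y,\det(Y)^{-1}]$. As in \cite{dyc}, the {\bf differential Galois group} is
the group functor
\[
\Gal: B\longmapsto \Aut^\partial(R\otimes B/F\otimes B).
\]
(The ring $R$ is the Picard-Vessiot ring of $E/F$. It is differentially simple because $R\otimes\C$
is, by \cite[Proposition 1.22]{putsinger}, but we never use this.)

For $\sigma\in\Gal(B)$, the matrix $g=Y^{-1}\sigma(Y)$ has derivative zero. It therefore lies in
$\GL_n(B)$, and $\sigma\mapsto g$ is an injective homomorphism, functorial in $B$. Conversely, an
$F\otimes B$-algebra automorphism with $Y\mapsto Yg$ commutes with $\partial$, since
$\partial(Yg)=AYg$. So we may identify
\begin{equation}\label{gal}
\Gal(B)=\left\{g\in\GL_n(B)\;\middle|\;
\begin{array}{l}
Y\mapsto Yg\text{ extends to an automorphism}\\
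\text{of the $F\otimes B$-algebra $R\otimes B$}
\end{array}\right\}.
\end{equation}

A {\bf linear algebraic group} over $\R$ is an affine group scheme $G$ of finite type over $\R$. It
is a closed subgroup of some $\GL_n$ \cite[3.4]{waterhouse}, and we fix such an embedding. We write
$\R[X,\det(X)^{-1}]$ for the coordinate ring of $\GL_n$ and use two standard facts.
\begin{enumerate}
\item[(a)] (Cartier \cite[11.4]{waterhouse}.) The group $G$ is reduced. Hence an element of
$\R[X,\det(X)^{-1}]$ which vanishes on $G(\C)$ vanishes on $G(B)$ for all $B$.
\item[(b)] (Chevalley \cite[16.1]{waterhouse}.) The group $G$ is the stabilizer of a line. That is,
there is a representation $\rho:\GL_n\to\GL_N$ over $\R$ such that for all $B$
\[
G(B)=\{g\in\GL_n(B)\mid \rho(g)e_1\in Be_1\},
\]
where $e_1$ is the first standard basis vector.
\end{enumerate}
The following lemma is also well known \cite{tretkoff}.

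\begin{lem}\label{dense}
There are $C_1,\dots,C_r\in G(\C)$ which generate a Zariski-dense subgroup of $G(\C)$.
\end{lem}
\begin{proof}
Take one element from each component of $G(\C)$, together with $\exp(\xi)$ and $\exp(\sqrt2\,\xi)$
for $\xi$ in a basis of the Lie algebra. The Zariski closure of the group they generate is an
algebraic subgroup. It is closed in the usual topology, so it contains $\exp(t\xi)$ for all real $t$.
Hence it has the same Lie algebra as $G(\C)$, and it meets every component.
\end{proof}

\section{Gluing along short slits}\label{slits}

For a scalar or matrix function $f$ on a conjugation-invariant open subset of $\PP$, put
$f^*(z)=\overline{f(\bar z)}$, where the bar is applied entrywise. We call $f$ {\bf real} if $f^*=f$.
The real meromorphic functions on $\PP$ are exactly the elements of $\Rz$.

Let $L_1,\dots,L_r\in\M_n(\C)$ be given and put $L_{-j}=\overline{L_j}$. From now on $j$ runs through
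$\pm1,\dots,\pm r$. Let $D_j$ be the open disc of radius $3$ around $c_j=7j\sqrt{-1}$. For $0<\eps<1$
let $\Sigma_j\subset D_j$ be the segment $[c_j,c_j+\eps]$. We set
\[
D=\bigcup_j D_j,\qquad \Sigma=\bigcup_j\Sigma_j,\qquad U=\PP\setminus\Sigma .
\]
The discs are disjoint and $U$ is connected. With the principal branch of the logarithm, the function
\[
\ell_j(z)=\log\Bigl(1-\frac{\eps}{z-c_j}\Bigr)
\]
is holomorphic on $\PP\setminus\Sigma_j$, and $\ell_j^*=\ell_{-j}$. So we obtain a real holomorphic
map $\Phi:D\setminus\Sigma\to\GL_n(\C)$ by setting
\[
\Phi=\exp(\ell_jL_j)\quad\text{on }D_j\setminus\Sigma_j .
\]

We recall the Laurent decomposition of a holomorphic map $f:D\setminus\Sigma\to\M_n(\C)$. For
$z\in U$ let
\[
f_-(z)=\frac1{2\pi i}\oint_\gamma\frac{f(\zeta)}{z-\zeta}\,d\zeta ,
\]
where $\gamma$ consists of one positively oriented loop in $D\setminus\Sigma$ around each slit, with
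$z$ outside these loops. Then $f_-$ is holomorphic on $U$ and vanishes at $\infty$. By Cauchy's
formula, $f_+=f-f_-$ agrees near $\Sigma$ with the Cauchy integral of $f$ over the circles
$|\zeta-c_j|=2$, so it extends holomorphically to $D$. By Liouville's theorem, $f=f_++f_-$ is the only
decomposition with these properties. In particular, $f_+$ and $f_-$ are real if $f$ is.

Let $|\cdot|$ be the operator norm, and suppose that $|f|\le m$ on the annuli $1\le|z-c_j|<3$. Taking
for $\gamma$ the $2r$ circles $|\zeta-c_j|=1$, we find
\begin{equation}\label{minus}
|f_-(z)|\le 2rm\quad\text{if $|z-c_j|\ge2$ for all $j$.}
\end{equation}
Thus $|f_+|\le(2r+1)m$ on the annuli $2\le|z-c_j|<3$, and the maximum principle gives
\begin{equation}\label{plus}
|f_+|\le(2r+1)m\quad\text{on $D$.}
\end{equation}

\begin{prop}\label{factor}
If $\eps$ is small enough, there are real holomorphic maps $H:D\to\GL_n(\C)$ and $Y:U\to\GL_n(\C)$
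such that $Y(\infty)=I$ and
\[
Y=H\Phi\quad\text{on }D\setminus\Sigma .
\]
\end{prop}
\begin{proof}
On the annuli $1\le|z-c_j|<3$, the map $\Phi$ tends to $I$ uniformly as $\eps\to0$. Choose $\eps$
such that $|\Phi-I|\le\frac{1}{3(2r+1)}$ there. The bounded real holomorphic maps $h:D\to\M_n(\C)$
form a Banach space over $\R$ under the supremum norm. By \eqref{plus},
\[
T(h)=\bigl(h(\Phi-I)\bigr)_+
\]
is an operator of norm at most $\frac13$ on this space. Hence
\[
H=I-T(I)+T^2(I)-\cdots
\]
converges, and it satisfies $H+T(H)=I$ and $|H-I|\le\frac12$. In particular, $H$ has invertible
values. With $f=H(\Phi-I)$ we have $f_+=T(H)$, and so
\[
H\Phi=H+f_++f_-=I+f_- .
\]
Put $Y=I+f_-$. On $D\setminus\Sigma$, this is a product of invertible matrices. Outside $D$ it is
invertible because \eqref{minus}, with $m=\frac{1}{2(2r+1)}$, gives $|f_-|<\frac12$.
\end{proof}

\begin{cor}\label{fuchs}
The matrix $A=\partial(Y)Y^{-1}$ lies in $\M_n(\Rz)$, and the equation $\partial(y)=Ay$ is Fuchsian.
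\end{cor}
\begin{proof}
The matrix $A$ is real and holomorphic on $U$, and it is $O(z^{-2})$ at $\infty$. On
$D_j\setminus\Sigma_j$ we have
\[
A=\partial(H)H^{-1}+\Bigl(\frac1{z-c_j-\eps}-\frac1{z-c_j}\Bigr)HL_jH^{-1}.
\]
So $A$ extends meromorphically to $\PP$, and $A\,dz$ has at most simple poles.
\end{proof}

\section{Examples}\label{examples}

If all the $L_j$ commute, then $Y=\exp(\sum_j\ell_jL_j)$ has the properties of Proposition
\ref{factor}. We illustrate this with $r=1$ and the two real forms of the cyclic group of order three.

\subsection{$G\cong\mu_3$}
Let $n=1$ and $L_1=\frac13$. Then
\[
Y=\Bigl(\frac{(z-\eps)^2+49}{z^2+49}\Bigr)^{1/3}.
\]
The Galois group is $\mu_3$, which has only one real point.

\subsection{$G\cong\Z/3\Z$}
Let $n=2$ and $L_1=\frac1{3i}\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that
$\exp(2\pi iL_1)$ is the rotation by $2\pi/3$. Then $Y$ is the rotation by the angle
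$\theta=(\ell_1-\ell_{-1})/3i$. The functions $\cos3\theta$ and $\sin3\theta$ lie in $\Rz$, and
$\Rz(\cos\theta,\sin\theta)$ is a cyclic cubic extension in the ordinary sense.

\section{The inverse problem over $\Rz$}\label{final}

Let $G\subset\GL_n$ be a linear algebraic group over $\R$. Take $C_1,\dots,C_r$ from Lemma
\ref{dense} and choose logarithms $L_j\in\M_n(\C)$ with $\exp(2\pi iL_j)=C_j$. Since $G$ is defined
over $\R$, the matrices
\[
C_{-j}:=\exp(2\pi iL_{-j})=\overline{C_j}^{\,-1}
\]
also lie in $G(\C)$. Let $Y=H\Phi$ be given by Proposition \ref{factor}, and let $E$ be the field of
meromorphic functions on $U$ generated over $F=\Rz$ by the entries of $Y$. All elements of $E$ are
real and $U$ is connected, so the field of constants of $E$ is $\R$. By Corollary \ref{fuchs}, $E/F$
is a Picard-Vessiot extension for a Fuchsian equation. Theorem \ref{main} is therefore a consequence
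of the following statement.

\begin{theo}
For every $\R$-algebra $B$, the subgroups $\Gal(B)$ and $G(B)$ of $\GL_n(B)$ coincide.
\end{theo}
\begin{proof}
\emph{Step 1: $G(B)\subset\Gal(B)$.}
Let $J$ be the ideal of all $P\in\Cz[X,\det(X)^{-1}]$ with $P(Y)=0$. For $P\in J$ we have
$P(H\exp(\ell_jL_j))=0$ on $D_j\setminus\Sigma_j$. Continue this identity along a small circle around
$c_j+\eps$, in either direction. This leaves $H$ and the coefficients of $P$ unchanged and replaces
$\ell_j$ by $\ell_j\pm2\pi i$. Hence $P(YC_j^{\pm1})$ vanishes on a nonempty open set, and so on $U$.
Thus $J$ is stable under the substitutions $X\mapsto XC_j^{\pm1}$. It follows that $P(YC)=0$ for all
$P\in J$ and all $C$ in the group generated by the $C_j$.

Now let $P\in J$ have coefficients in $F$, and write
\[
P(YX)=\sum_k u_k\,q_k(X),\qquad u_k\in R,\quad q_k\in\R[X,\det(X)^{-1}],
\]
with the $u_k$ linearly independent over $\R$. Being real functions, the $u_k$ are also linearly
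independent over $\C$. So every $q_k$ vanishes on the group generated by the $C_j$, hence on $G(\C)$
by density, and hence on $G(B)$ by (a). Therefore $P(Yg)=0$ in $R\otimes B$ for all $g\in G(B)$.
These $P$ are the defining relations of the $F\otimes B$-algebra $R\otimes B$. So $Y\mapsto Yg$
extends to an endomorphism, with inverse $Y\mapsto Yg^{-1}$, and $g\in\Gal(B)$ by \eqref{gal}.

\medskip
\emph{Step 2: rational invariants.}
Take $\rho$ as in (b), and let $p_1,\dots,p_N\in\R[X,\det(X)^{-1}]$ be the coordinates of
$\rho(X)e_1$. Since $Y(\infty)=I$, the function $p_1(Y)$ has the value $1$ at $\infty$, and $p_k(Y)$
vanishes there for $k\ge2$. We claim that
\[
f_k:=p_k(Y)/p_1(Y)\in F .
\]
The function $f_k$ is real and meromorphic on $U$, so it suffices to extend it meromorphically to
each $D_j$.

Write $\rho(\exp(tL_j))=\exp(tM)$ with $M\in\M_N(\C)$. Because $C_j\in G(\C)$, there is an
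$\alpha\in\C$ with $\exp(2\pi iM)e_1=e^{2\pi i\alpha}e_1$. Consequently
\[
w(t)=e^{-\alpha t}\exp(tM)e_1
\]
has period $2\pi i$. Now $w$ is a finite sum of terms $a_\lambda(t)e^{\lambda t}$ with distinct
$\lambda\in\C$ and nonzero polynomial vectors $a_\lambda$. Periodicity means that
$e^{2\pi i\lambda}a_\lambda(t+2\pi i)=a_\lambda(t)$, which forces $\lambda$ to be an integer and
$a_\lambda$ to be constant. So $w$ is a Laurent polynomial in $e^t$, and $w(\ell_j)$ is a rational
function of $z$. On $D_j\setminus\Sigma_j$ we have
\[
\rho(Y)e_1=e^{\alpha\ell_j}\cdot\rho(H)\,w(\ell_j).
\]
The vector $\rho(H)\,w(\ell_j)$ is meromorphic on $D_j$, and the scalar $e^{\alpha\ell_j}$ cancels in
$f_k$. This proves the claim.

\medskip
\emph{Step 3: $\Gal(B)\subset G(B)$.}
Let $g\in\Gal(B)$ and $k\ge2$. The automorphism $Y\mapsto Yg$ fixes $f_k\in F$, so it turns the
relation $p_k(Y)=f_k\,p_1(Y)$ into
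\[
p_k(Yg)=f_k\,p_1(Yg).
\]
This is an identity in $R_\infty\otimes B\subset R\otimes B$, where $R_\infty\subset R$ is the
subring of functions holomorphic at $\infty$. Evaluate it at $\infty$. Since $Y(\infty)=I$ and
$f_k(\infty)=0$, we get $p_k(g)=0$. Hence $\rho(g)e_1\in Be_1$, and $g\in G(B)$ by (b).
\end{proof}

\end{document}
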